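\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\IR}{\mathfrak{I}_{R}}
\newcommand{\IRt}{\mathfrak{I}_{R}^{\ast}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[On the number of singular boundary points of minimal sets]
{On the number of singular boundary points of minimal continuously Hutchinson invariant sets}
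\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T=Q(z)\frac{d}{dz}+P(z)$ have polynomial coefficients and put $d=3\deg P+\deg Q-1$. Alexandersson, Hemmingsson, Novikov, Shapiro and Tahar decomposed the boundary of the minimal continuously Hutchinson invariant set of $T$ into an algebraic part, local arcs, global arcs, and singular points of five types. They bounded the number of local arcs by roughly $d^{16d}$ and gave no bound for the points of bouncing type or for the global arcs.

We prove that the total number of these arcs and singular points is $O(d^{2})$, with explicit constants and without genericity assumptions. The exponent $2$ is optimal, already for coprime $P,Q$ and compact minimal sets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a differential operator
\begin{equation}\label{eq:T}
T=Q(z)\frac{d}{dz}+P(z)
\end{equation}
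whose coefficients are nonzero polynomials, not both constant. A nonempty closed set $S\subset\bC$ is called \emph{continuously Hutchinson invariant} if, for all $u\in S$ and $t\geq 0$, the function $T[(z-u)^{t}]$ is identically zero or has no zeros outside $S$. Alexandersson, Hemmingsson, Novikov, Shapiro and Tahar introduced these sets in \cite{AHN+24}. They serve as a model for the inverse P\'olya--Schur problem of \cite{ABS}, which asks for the closed sets $S$ such that a given operator preserves the class of polynomials with all roots in $S$.

By \cite{AHN+24}, there is a smallest invariant set $\mathrm{M}^{T}_{CH}$, which we denote simply by $M$. We also write
\[
R=Q/P,\qquad p=\deg P,\qquad q=\deg Q,\qquad d=3p+q-1,
\]
and we denote by $Z$ the set of roots of $PQ$. The \emph{associated ray} of a point $z\notin Z$ is $r(z)=\{z+tR(z):t\geq 0\}$.

\begin{theorem}[Theorem 3.18 in \cite{AHN+24}]\label{thm:AR}
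A closed set $S$ is continuously Hutchinson invariant exactly when $Z\subset S$ and $r(z)\cap S=\emptyset$ for all $z\notin S$.
\end{theorem}

The same authors described the boundary of $M$ in \cite{AHN+26}. Like them, we assume in this introduction that $M\neq\bC$ and that $M$ has interior points. Their description uses the following notions.

\begin{definition}
The \emph{curve of inflections} $\IR$ is the closure of $\{\Im R'=0\}$. It is algebraic of degree at most $d$. Its \emph{transverse locus} is
\[
\IRt=\{z\in\bC\setminus Z:\ \Im R'(z)=0,\ \Im(RR'')(z)\neq 0\}.
\]
These are the smooth points of $\IR\setminus Z$ at which the field $R(z)\partial_{z}$ is transverse to $\IR$.
\end{definition}

\begin{definition}
Let $z\in\partial M\setminus Z$. The set $\Gamma(z)$ consists of the points of $M\setminus\{z\}$ on the forward integral curve of $R(z)\partial_{z}$ issued from $z$. The set $\Delta(z)$ consists of the points other than $z$ common to the closures of $r(z)$ and $M$, taken in the plane compactified by the circle of directions. If $z\in\IRt$, a point $z+tR(z)$ of $\Delta(z)$, where $0<t\leq\infty$, belongs to $\Delta^{+}(z)$ if $R'(z)+1/t\geq 0$ and to $\Delta^{-}(z)$ if $R'(z)+1/t\leq 0$.
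\end{definition}

\begin{theorem}[Theorem 1.9 in \cite{AHN+26}]\label{thm:class}
Apart from the points of $Z$, at most $2d$ singular points of $\IR$, at most $2d^{2}$ isolated tangency points, and a subset of at most $p+q+1$ lines, each point of $\partial M$ has one of the following types:
\begin{center}
\begin{tabular}{lll}
local & $z\notin\IR$ & $\Gamma\neq\emptyset$, $\Delta=\emptyset$;\\
global & $z\notin\IR$ & $\Gamma=\emptyset$, $\Delta\neq\emptyset$;\\
extruding & $z\notin\IR$ & $\Gamma\neq\emptyset$, $\Delta\neq\emptyset$;\\
bouncing & $z\in\IRt$ & $\Delta^{+}\neq\emptyset$, $\Gamma\cup\Delta^{-}\neq\emptyset$;\\
switch & $z\in\IRt$ & $\Delta^{+}\neq\emptyset$, $\Gamma\cup\Delta^{-}=\emptyset$;\\
$C^{1}$-inflection & $z\in\IRt$ & $\Delta^{+}=\emptyset$, $\Delta^{-}\neq\emptyset$, $\Gamma=\emptyset$;\\
$C^{2}$-inflection & $z\in\IRt$ & $\Delta^{+}=\emptyset$, and $\Delta^{-}=\emptyset$ or $\Gamma\neq\emptyset$.
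\end{tabular}
\end{center}
\end{theorem}

Maximal open arcs of points of local (resp.\ global) type are called \emph{local} (resp.\ \emph{global}) \emph{arcs}. We denote their numbers by $|\mathcal{L}|$ and $|\mathcal{G}|$. The numbers of points of the five remaining types are $|\mathcal{E}|$, $|\mathcal{B}|$, $|\mathcal{S}|$, $|\mathcal{I}_{1}|$, $|\mathcal{I}_{2}|$, in the order of the table.

The authors of \cite{AHN+26} point out that they have no polynomial bound for these five numbers. Their Theorem~1.10 and Corollary~1.11 give
\begin{gather*}
|\mathcal{S}|\leq d^{16d}+46d^{3},\qquad 2|\mathcal{I}_{1}|+|\mathcal{I}_{2}|\leq 2d^{16d}+92d^{3},\\
|\mathcal{L}|\leq d^{16d}+46d^{3}+d(2d+1),
\end{gather*}
and no bound in terms of $d$ is given for $|\mathcal{B}|$ or $|\mathcal{G}|$. We know of no later improvement. The recent paper \cite{ST} of Shapiro and Tahar concerns the curve $\IR$ itself and not its position relative to $M$.

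\subsection{Main results}

We complete Theorem~\ref{thm:class} by a quadratic bound for every type of singular point.

\begin{theorem}\label{thm:main}
For any operator $T$ given by \eqref{eq:T}, the set $\partial M\cap\IRt$ is finite, and its cardinality satisfies
\[
|\mathcal{B}|+|\mathcal{S}|+|\mathcal{I}_{1}|+|\mathcal{I}_{2}|\leq 12(d+2)^{2}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For any operator $T$ given by \eqref{eq:T}, one has
\[
|\mathcal{E}|\leq|\mathcal{L}|\leq 14(d+2)^{2},\qquad |\mathcal{G}|\leq 29(d+2)^{2}.
\]
Outside the lines of Theorem~\ref{thm:class}, all but at most $28(d+2)^{2}$ points of $\partial M$ are of local or global type.
\end{corollary}

Our second result shows that the order $d^{2}$ is attained.

\begin{theorem}\label{thm:lower}
For every $p\geq 3$ there are coprime polynomials $P,Q$ of degrees $p$ and $p+1$ (so that $d=4p$) for which $M$ is compact and each of the numbers $|\mathcal{S}|$, $|\mathcal{I}_{2}|$, $|\mathcal{L}|$, $|\mathcal{G}|$ is at least $\lfloor (p-1)^{2}/4\rfloor$.
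\end{theorem}

We do not determine the best constants, nor whether $|\mathcal{B}|$, $|\mathcal{E}|$ and $|\mathcal{I}_{1}|$ can individually be of order $d^{2}$.

Since $\partial M$ is in general not algebraic, Theorem~\ref{thm:main} does not follow from B\'ezout's theorem. The new ingredient is Proposition~\ref{prop:key}: a suitable arc of $\IRt$ cannot enter the interior of $M$ and leave it again while staying in one strip of the field $R(z)\partial_{z}$. There are only $O(d)$ strips to consider. The contribution of each is controlled by the fact that a ray crosses $\IR$ at most $d$ times, which is also the starting point of Lemma~5.27 in \cite{AHN+26}. Cutting a rational vector field along its separatrices is a classical technique, see \cite{DES,KR}.

\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:prelim} collects the results we quote and a few elementary lemmas.
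\item Section~\ref{sec:local} contains the local analysis near the transverse locus.
\item In Section~\ref{sec:strips}, we construct the strips.
\item In Section~\ref{sec:count}, we prove Proposition~\ref{prop:key} and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.
\item In Section~\ref{sec:examples}, we construct the examples of Theorem~\ref{thm:lower}.
\end{itemize}

\section{Preliminary results}\label{sec:prelim}

\begin{notation}
We put $\Omega=\bC\setminus M$, so that $\Ob=\Omega\cup\partial M$. Closures are taken in $\bC$. We write $f_{t}(z)=z+tR(z)$, and we denote by $\lambda$ the ratio of the leading coefficients of $Q$ and $P$.
\end{notation}

\subsection{Known facts}

By Theorem~\ref{thm:AR}, $f_{t}(\Omega)\subset\Omega$ for all $t\geq 0$. Equivalently, a point whose associated ray meets $M$ belongs to $M$. The only other results on invariant sets that we quote in the proof of Theorem~\ref{thm:main} are the following.

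\begin{proposition}[Theorems 1.11, 1.12 and Proposition A.2 in \cite{AHN+24}]\label{prop:known}
\leavevmode
\begin{enumerate}
\item If $M\neq\bC$ and $p\geq 1$, then $|q-p|\leq 1$. If in addition $q=p+1$, then $\Re\lambda\geq 0$ and $M$ is compact. If $M\neq\bC$ and $p=0$, then $q=1$.
\item An integral curve of $R(z)\partial_{z}$ which tends to a point of $M$ in finite positive time lies in $M$ up to that time.
\end{enumerate}
\end{proposition}

The next statements are used only for Corollary~\ref{cor:main} and Theorem~\ref{thm:lower}.

\begin{proposition}[Propositions 4.30, 5.5 and Lemmas 5.21, 5.22 in \cite{AHN+26}]\label{prop:arcs}
Suppose that $M\neq\bC$ has interior points.
\begin{enumerate}
\item Each point of extruding type is the starting point of a local arc.
\item If $z\in\partial M\cap\IRt$ and $\Delta(z)=\emptyset$, then $\Gamma(z)\neq\emptyset$.
\item $|\mathcal{S}|\leq|\mathcal{L}|\leq|\mathcal{S}|+d(2d+1)$.
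\item $2|\mathcal{I}_{1}|+|\mathcal{I}_{2}|\leq|\mathcal{G}|\leq|\mathcal{B}|+2|\mathcal{I}_{1}|+|\mathcal{I}_{2}|+5d^{2}+12d$.
\end{enumerate}
\end{proposition}

If $M=\bC$ or $R''\equiv 0$, then $\partial M\cap\IRt$ is empty. \emph{From now on we assume that $M\neq\bC$ and $R''\not\equiv 0$}; no assumption on the interior of $M$ is needed. By Proposition~\ref{prop:known}(1), $R(z)=O(|z|)$ at infinity. Hence $R$ has a pole in $\bC$, and
\begin{equation}\label{eq:degrees}
p\geq 1,\qquad 4p\leq d+2,\qquad p+q-1\leq d/2 .
\end{equation}

\begin{remark}\label{rem:normal}
Affine changes of coordinate, applied to the vector field, preserve the functions $R'$ and $RR''$. Replacing $R(z)$ by $\overline{R(\bar z)}$ reflects $M$ and reverses the sign of $\Im(RR'')$. So on a given arc of $\IRt$ we may assume that $\Im(RR'')>0$. Integral curves then turn left after crossing the arc. To \emph{normalize} at a point of this arc is to arrange in addition that the point is $0$ and that $R(0)=1$. Near $0$, the integral curve through $0$ is then a graph
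\begin{equation}\label{eq:cubic}
\Im z=b\xi^{3}+O(\xi^{4}),\qquad \xi=\Re z,\qquad b=\tfrac16\Im R''(0)>0 .
\end{equation}
\end{remark}

\subsection{Trajectories and separatrices}\label{sub:traj}

A \emph{trajectory} is a maximal integral curve of $R(z)\partial_{z}$ in $\bC\setminus Z$. We denote by $\varphi_{s}$ the local flow in $\bC\setminus Z$. No trajectory reaches infinity in finite time. Thus a trajectory which is not defined for all positive (resp.\ negative) times tends in finite time to a point $\alpha\in Z$. We call it an \emph{incoming} (resp.\ \emph{outgoing}) \emph{separatrix}.

Such a point $\alpha$ is a pole of $R$ of some order $m\geq 0$, where $m=0$ means that $R(\alpha)\neq 0,\infty$. It carries $m+1$ separatrices of each kind, and it is a root of $P$ of multiplicity at least $\max(m,1)$. Therefore \emph{there are at most $2p$ incoming and at most $2p$ outgoing separatrices}.

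By Proposition~\ref{prop:known}(2), the incoming separatrices lie in $M$; in particular $M$ is infinite. For the same reason, $\varphi_{s}$ is a holomorphic map $\Omega\to\Omega$ for every $s\geq 0$. By continuity, the forward trajectory of a point of $\Ob\setminus Z$ stays in $\Ob$.

\subsection{Two topological lemmas}

The first one is Lemma~3.26 of \cite{AHN+26}.

\begin{lemma}\label{lem:excision}
If $V\subset\bC\setminus Z$ is open and $r(z)\subset V\cup\Omega$ for all $z\in V$, then $V\subset\Omega$.
\end{lemma}

\begin{proof}
The set $M\setminus V$ is invariant by Theorem~\ref{thm:AR}, so it contains $M$.
\end{proof}

The second one is a variant of the connectedness results of \cite{AHN+24}.

\begin{lemma}\label{lem:clopen}
If $A\subset M$ is nonempty, compact and open in $M$, then $A=M$.
\end{lemma}

\begin{proof}
Suppose that $u\in A$ and $v\in M\setminus A$. Since $A$ is a compact subset of the open set $A\cup\Omega$, there is a cycle $c$ in $\Omega$ with winding number $1$ about $u$ and $0$ about $v$. The cycles $f_{t}\circ c$, $t\geq 0$, stay in $\Omega$, so they have the same winding numbers as $c$ about $u$ and $v$. But $R$ has no zeros on $c$, so for large $t$ they miss the segment $[u,v]$. This is a contradiction.
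\end{proof}

\subsection{Root trails}

For $u\in\bC$, consider the nonconstant rational function
\begin{equation}\label{eq:tau}
\tau_{u}(z)=\frac{u-z}{R(z)},\qquad\text{which satisfies}\qquad \tau_{u}'=-\frac{1+\tau_{u}R'}{R}.
\end{equation}
For $z\notin Z$, the equalities $\tau_{u}(z)=t$ and $f_{t}(z)=u$ are equivalent. The points $z\notin Z$ with $\tau_{u}(z)\in\bR_{\geq 0}$ form the \emph{root trail} of $u$. If $u\in M$, its root trail lies in $M$. The next lemma is a special case of Lemma~2.11 in \cite{AHN+26}.

\begin{lemma}\label{lem:trail}
Let $z\in\IRt$, $t>0$ and $u=f_{t}(z)$.
\begin{enumerate}
\item If $1+tR'(z)\neq 0$, then near $z$ the root trail of $u$ is a smooth curve tangent to $R(z)$.
\item If $1+tR'(z)=0$, then the root trail of $u$ has a half-branch in each of the four sectors cut out at $z$ by $\IR$ and the trajectory through $z$.
\end{enumerate}
In both cases the root trail has points on each side of $\IR$ arbitrarily close to $z$, and $z$ is an isolated point of its intersection with $\IR$.
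\end{lemma}

\begin{proof}
Claim (1) follows from \eqref{eq:tau}. In case (2) we have $\tau_{u}'(z)=0$ and $\tau_{u}''(z)=-tR''(z)/R(z)\neq 0$. So there are four half-branches, whose directions $w$ are given by $w^{2}R''(z)/R(z)\in\bR$. A tangent vector $v$ to $\IR$ at $z$ satisfies $vR''(z)\in\bR$. Hence $w^{2}\in\bR\,vR(z)$, and the four directions bisect the four angles between the distinct lines $\bR v$ and $\bR R(z)$.
\end{proof}

\section{Local analysis near the transverse locus}\label{sec:local}

We need conditions under which points of $\Ob$ actually belong to $\Omega$.

\subsection{Rays issued from a trajectory}

Parts (1) and (2) below are a version of the horn lemma (Lemma~3.21) of \cite{AHN+26}.

\begin{lemma}\label{lem:horn}
\leavevmode
\begin{enumerate}
\item Let $z\in\Ob\setminus Z$ and $x=\varphi_{s}(z)$ with $s>0$. If $\Im R'(x)\neq 0$, then $f_{t}(x)\in\Omega$ for all $t>0$.
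\item Let $z\in\Ob\cap\IRt$ with $\Im(RR'')(z)>0$, and let $x=\varphi_{s}(z)$ with $s>0$. Then all points close enough to $x$ and strictly to the right of the germ of the trajectory at $x$ belong to $\Omega$.
\item The germ of a trajectory at a point of $\IRt$ is never contained in $\partial M$. Each trajectory contains at most two points of $\partial M\cap\IRt$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The partial derivatives of the map $\Psi_{z}(s,t)=f_{t}(\varphi_{s}(z))$ are $(1+tR'(x))R(x)$ and $R(x)$. They are linearly independent over $\bR$. By the implicit function theorem, for $z'\in\Omega$ close to $z$ there are $s',t'>0$ with $\Psi_{z'}(s',t')=f_{t}(x)$. The left-hand side lies in $\Omega$.

(2) For small $s$, the trajectory is strictly convex near $x$ and turns left. The forward tangent half-lines of such an arc cover all points near $x$ on its right, so (1) applies. For larger $s$, we transport the conclusion by the flow, which preserves orientation and maps $\Omega$ into itself.

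(3) Suppose that such a germ lies in $\partial M$, and normalize. By \eqref{eq:cubic}, for $|\xi|\leq 3\epsilon$ the height of the trajectory above its tangent line at $\xi=-\epsilon$ is
\[
b(\xi+\epsilon)^{2}(\xi-2\epsilon)+O(\epsilon^{4}).
\]
For small $\epsilon>0$, this changes sign between $\xi=\epsilon$ and $\xi=3\epsilon$. So the associated ray of the point with $\xi=-\epsilon$ meets $M$ again, contrary to (1).

Finally, a piece of trajectory between two points of $\partial M$ lies both in $\Ob$ and in $M$, by Section~\ref{sub:traj}. Hence it has no point of $\IRt$ in its interior.
\end{proof}

\subsection{Arcs of the transverse locus}

The last step of the next proof follows an idea from the proof of Proposition~5.5 in \cite{AHN+26}.

\begin{proposition}\label{prop:open}
An open arc $\beta\subset\IRt$ which is contained in $\Ob$ is contained in $\Omega$.
\end{proposition}

\begin{proof}
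We normalize at a point of $\beta$ and prove that $0\in\Omega$. Let $B$ be an open disk centered at $0$, and put $B^{\pm}=B\cap\{\pm\Im R'>0\}$. For $B$ small enough, the following hold:
\begin{itemize}
\item $B\cap Z=\emptyset$, $B\cap\IR\subset\beta$, and $|\arg R|<\pi/4$ on $B$;
\item each point of $B^{+}$ has the form $\varphi_{s}(z)$ with $z\in\beta$ and $s>0$;
\item there is $\kappa>0$ such that $\Re z\leq\kappa|\Im z|$ on $B\setminus B^{+}$.
\end{itemize}

Since $f_{t}$ is close to the identity for small $t$, each point of $B^{+}$ equals $f_{t}(x)$ for some $x\in B^{+}$ and $t>0$. Thus $B^{+}\subset\Omega$ by Lemma~\ref{lem:horn}(1). If $z\in B\cap\beta$ and $t>0$, the root trail of $f_{t}(z)$ meets $B^{+}$ by Lemma~\ref{lem:trail}, so $f_{t}(z)\in\Omega$. Therefore
\begin{equation}\label{eq:front}
r(z)\setminus\{z\}\subset\Omega\qquad\text{for all }z\in B\setminus B^{-}.
\end{equation}

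To treat $B^{-}$, put $g_{z}(t)=\arg R(f_{t}(z))-\arg R(z)$. Then
\[
g_{z}'(t)=\Im\frac{R'(f_{t}(z))\,R(z)}{R(f_{t}(z))}.
\]
So at each zero $t$ of $g_{z}$, the derivative has the sign of $\Im R'(f_{t}(z))$. Since $g_{0}(t)=3bt^{2}+O(t^{3})$, we can fix $\delta>0$ with $[0,\delta]\subset B$ and $g_{0}(\delta)>0$. For $z\in B^{-}$ close to $0$, we have $g_{z}(0)=0$, $g_{z}'(0)<0$ and $g_{z}(\delta)>0$. Let $t^{\ast}<\delta$ be the first positive zero of $g_{z}$, and let $z^{\ast}=f_{t^{\ast}}(z)$. As $g_{z}'(t^{\ast})\geq 0$, we obtain
\begin{equation}\label{eq:back}
r(z)=[z,z^{\ast}]\cup r(z^{\ast}),\qquad z^{\ast}\in B\setminus B^{-}.
\end{equation}

Now consider the cone $C_{\epsilon}=\{\Re z+\epsilon>2\kappa|\Im z|\}$ and the neighborhood $V=C_{\epsilon}\cap B$ of $0$. Points $z\in V\setminus B^{+}$ satisfy $\kappa|\Im z|<\epsilon$ and $|\Re z|<\epsilon$. For small $\epsilon$, the vector $R(z)$ is so close to $1$ at these points that $r(z)\subset C_{\epsilon}$. In particular, the segment in \eqref{eq:back} lies in $V$. By \eqref{eq:front} and \eqref{eq:back}, we have $r(z)\subset V\cup\Omega$ for every $z\in V$. Lemma~\ref{lem:excision} gives $V\subset\Omega$.
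\end{proof}

\section{Strips of the vector field}\label{sec:strips}

\subsection{A center at infinity}

We first dispose of one special case, in which $\partial M$ is described in Section~6 of \cite{AHN+26}.

\begin{lemma}\label{lem:center}
If $q=p+1$ and $\Re\lambda=0$, then $\partial M\cap\IRt=\emptyset$.
\end{lemma}

\begin{proof}
The set $M$ is compact and $\Omega$ is a union of rays, so $\Omega$ is connected. At infinity the field has a simple zero with purely imaginary multiplier. It is linearizable there, so $\varphi_{2\pi/|\lambda|}$ is the identity near infinity, and hence on $\Omega$. Thus $\Omega$ is a union of trajectories, and then so is $\partial M\setminus Z$. We conclude by Lemma~\ref{lem:horn}(3).
\end{proof}

\subsection{A global cross-section}

We exclude the case of Lemma~\ref{lem:center} until the proof of Theorem~\ref{thm:main}. After a linear change of coordinate, $R$ has one of three forms at infinity. To each of them we attach a convex function $\rho$:
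\begin{center}
\begin{tabular}{lll}
(a) & $R(z)=\lambda z+O(1)$ with $\Re\lambda>0$, & $\rho(z)=|z|$;\\
(b) & $R(z)=1+O(z^{-1})$, & $\rho(z)=\Re z$;\\
(c) & $R(z)=z^{-1}+O(z^{-2})$, & $\rho(z)=|\Re z|$.
\end{tabular}
\end{center}
Let $\dot\rho$ be the derivative of $\rho$ along the field. Choose $\rho_{0}>1$ so large that the set $\{\rho>\rho_{0}-1\}$ misses $Z$ and that on this set
\begin{equation}\label{eq:rho}
\dot\rho\geq\tfrac12\ \text{ in cases (a), (b)};\qquad \dot\rho\geq|z|^{-2}\ \text{ and }\ |R|\leq 2|z|^{-1}\ \text{ in case (c)}.
\end{equation}
Put $H=\{\rho\geq\rho_{0}\}$ and $\Sigma=\partial H$. Thus $\Sigma$ is a circle, a line, or a pair of lines.

\begin{lemma}\label{lem:H}
We have $H\subset\Omega$, and $\rho$ increases along $r(z)$ for each $z\in H$. A trajectory which meets $H$ crosses $\Sigma$ exactly once, and $\rho\to+\infty$ along it in forward time. Every trajectory which meets $\Omega$ meets $H$.
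\end{lemma}

\begin{proof}
By \eqref{eq:rho} and convexity, $\rho$ increases along every associated ray starting in $\{\rho>\rho_{0}-1\}$. So this set lies in $\Omega$ by Lemma~\ref{lem:excision}.

As long as a trajectory $z(s)$ stays in $H$, we have $\dot\rho\geq 1/2$ in cases (a) and (b). In case (c) we have $\bigl|\frac{d}{ds}|z|^{2}\bigr|\leq 4$, so $\dot\rho\geq(|z(0)|^{2}+4|s|)^{-1}$. These lower bounds are integrable neither at $+\infty$ nor at $-\infty$. This proves the second sentence.

Let $\Omega_{0}$ be a connected component of $\Omega$. It is open and is a union of rays, so it contains arbitrarily distant points where $\Re R\neq 0$. In each of the three cases, the associated ray of a sufficiently distant such point enters the interior of $H$. Hence $\varphi_{s}\to\infty$ on a nonempty open subset of $\Omega_{0}$ as $s\to+\infty$. On $\Omega_{0}$, the maps $\varphi_{s}$ omit the infinite set $M$. By Montel's theorem, $\varphi_{s}\to\infty$ on all of $\Omega_{0}$.

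It remains to see that a trajectory tending to infinity meets $H$. This is clear in case (a). It follows from $\dot z\to 1$ in case (b), and from $\frac{d}{ds}z^{2}\to 2$ together with $\rho^{2}\geq\Re(z^{2})$ in case (c).
\end{proof}

Let $X$ be the union of the trajectories which meet $\Sigma$. It is an open set containing $\Omega$. Each $z\in X$ can be written uniquely as
\[
z=\varphi_{h(z)}(\pr(z)),\qquad h(z)\in\bR,\quad \pr(z)\in\Sigma .
\]
The maps $h$ and $\pr$ are smooth, because the field is transverse to $\Sigma$.

\begin{lemma}\label{lem:limit}
Let $\zeta:[0,\epsilon]\to\bC\setminus Z$ be a $C^{1}$ path with $\zeta(v)\in X$ for $v>0$. Then $h(\zeta(v))$ and $\pr(\zeta(v))$ converge in $\bR$ and $\Sigma$, respectively, as $v\to 0$.
\end{lemma}

\begin{proof}
The flow preserves the form $dz/R$. So, with $\sigma=\pr(z)$, we have
\[
\frac{dz}{R(z)}=dh+\frac{d\sigma}{R(\sigma)} .
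\]
The left-hand side is absolutely integrable along $\zeta$. On $\Sigma$ we have $|\Im(d\sigma/R)|=\dot\rho\,|R|^{-2}|d\sigma|$. The function $R$ is bounded on $\Sigma$, so \eqref{eq:rho} shows that $\dot\rho\,|R|^{-2}$ is bounded below there by a positive constant. Taking imaginary parts, we see that $\pr\circ\zeta$ has finite length. Hence it converges, and $1/R$ is bounded along it. Taking real parts, we see that $h\circ\zeta$ has finite variation.
\end{proof}

\begin{corollary}\label{cor:X}
Each point $z\in\Ob\cap\IRt$ lies in $X$ or on an incoming separatrix.
\end{corollary}

\begin{proof}
Suppose that $\varphi_{s}(z)$ is defined for all $s\geq 0$. By Lemma~\ref{lem:horn}(1), the point $\zeta(v)=f_{v}(\varphi_{v}(z))$ lies in $\Omega\subset X$ for small $v>0$. By Lemma~\ref{lem:limit}, $h\circ\zeta$ is bounded. So there is $s>0$ with $\varphi_{s}(\zeta(v))\in H$ for all these $v$. Letting $v\to 0$, we get $\varphi_{s}(z)\in H$.
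\end{proof}

\begin{definition}\label{def:strip}
We \emph{mark} the points of $\Sigma$ which lie on outgoing separatrices; if there are none, we mark one arbitrary point. A \emph{strip} is a set $X_{J}=\pr^{-1}(J)$, where $J$ is a connected component of the set of unmarked points of $\Sigma$.
\end{definition}

There are at most $2p$ marked points and at most $2p+2$ strips. Each $J$ is an open interval, and the trajectories through $J$ are defined for all times. Hence $(\pr,h):X_{J}\to J\times\bR$ is a diffeomorphism.

\section{Boundary points on the transverse locus}\label{sec:count}

\subsection{Elementary arcs}

Fix a real number $\theta$, to be chosen in Section~\ref{sub:bound}.

\begin{definition}
An \emph{elementary arc} is a connected component of
\[
\{z\in\IRt:\ R'(z)\neq 0,\ \Im(e^{-i\theta}R(z))\neq 0\}.
\]
\end{definition}

Along $\IRt$, the function $R'$ is real and has nonvanishing derivative. So $\IRt$ contains no closed curve, and elementary arcs are open arcs on which $R'$ is strictly monotone. We count them in the manner of Corollary~3.15 of \cite{AHN+26}.

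\begin{lemma}\label{lem:elementary}
There are at most $\frac52 d(d+1)$ elementary arcs.
\end{lemma}

\begin{proof}
The functions
\[
F=|P|^{4}\Im R',\qquad G=|P|^{8}\Im(RR'')\cdot|P|^{2}\Im(e^{-i\theta}R)
\]
are nonzero polynomials in $\Re z$ and $\Im z$. They satisfy $\deg F\leq d$ and $\deg G\leq 2d+p+q$, and $G$ vanishes on $Z$. Let $F_{1}$ be the product of the distinct irreducible factors of $F$ which do not divide $G$. The elementary arcs are obtained from the components of $\{F_{1}=0,\ G\neq 0\}$ by deleting at most $p+q-1$ zeros of $R'$.

Each of these components has two ends. An end is a real half-branch of the projective curve $F_{1}=0$ at a point where it meets $G=0$ or the line at infinity. A point of multiplicity $\mu$ carries at most $2\mu$ real half-branches and contributes at least $\mu$ to the intersection number. By B\'ezout's theorem, there are at most $d(\deg G+1)$ components. By \eqref{eq:degrees}, the number of elementary arcs is at most $d(\frac52d+2)+\frac12d$.
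\end{proof}

\subsection{An elementary arc inside a strip}

The next statement is the key step of the paper.

\begin{proposition}\label{prop:key}
Let $\beta'$ be an open subarc of an elementary arc. If $\beta'$ is contained in a strip, then $\beta'\cap\Ob$ is connected (possibly empty).
\end{proposition}

\begin{proof}
Otherwise there is a compact arc $\beta\subset\beta'$ whose two endpoints lie in $\partial M$ and whose other points lie in the interior of $M$. We will construct a subset of $M$ which contradicts Lemma~\ref{lem:clopen}.

We may assume that $\Im(RR'')>0$ on $\beta'$. By transversality, $\pr$ is strictly monotone on $\beta'$. So $(z,s)\mapsto\varphi_{s}(z)$ is a diffeomorphism of $\beta'\times\bR$ onto an open set, on which we use $(z,s)$ as coordinates. Let $x$ and $y$ be the right and the left endpoint of $\beta$, as seen in the direction of the field. Put
\[
D=\{\varphi_{s}(z):\ z\in\beta\setminus\{y\},\ s>0\},\qquad K=M\cap D .
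\]

\smallskip
\emph{Step 1. The set $K$ is nonempty and open in $M$. Its closure is compact and is contained in $K\cup\beta$.}

It is nonempty because $\beta$ meets the interior of $M$. For some $s_{0}>0$ we have $\varphi_{s}(\beta)\subset H\subset\Omega$ whenever $s\geq s_{0}$. So $K$ lies in the compact set with coordinates in $\beta\times[0,s_{0}]$. Let $s>0$. By Lemma~\ref{lem:horn}(2), the points near $\varphi_{s}(x)$ which are not in $D$ lie in $\Omega$. Hence $K$ is open in $M$. By the same lemma, the points of $D$ near $\varphi_{s}(y)$ lie in $\Omega$, so $\varphi_{s}(y)\notin\overline{K}$. This completes Step~1.

In particular $\overline{K}\cap Z=\emptyset$. Define
\[
A=\{u\in M\setminus K:\ u\in r(z)\text{ for some }z\in K\}.
\]

\smallskip
\emph{Step 2. The set $A$ is nonempty and open in $M\setminus K$.}

The set $M\setminus K$ is closed, contains $Z$, and is strictly smaller than $M$. So it is not invariant. By Theorem~\ref{thm:AR}, it meets $r(z)$ for some $z\in\Omega\cup K$, and necessarily $z\in K$. Thus $A\neq\emptyset$.

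Let $u=f_{t}(z)\in A$ with $z\in K$. As $f_{t}$ is an open map, each $u'\in M$ close to $u$ equals $f_{t}(z')$ for some $z'$ close to $z$. Then $z'\in M$, and so $z'\in K$ by Step~1.

\smallskip
\emph{Step 3. For each $u\in A$ there are numbers $0\leq t_{1}<t_{2}<\infty$ and a continuous path $\zeta:[t_{1},t_{2}]\to\overline{K}$ with $f_{t}(\zeta(t))=u$ for all $t$, whose endpoints $z_{i}=\zeta(t_{i})$ lie on $\beta$ and satisfy}
\begin{equation}\label{eq:signs}
1+t_{1}R'(z_{1})\leq 0\leq 1+t_{2}R'(z_{2}).
\end{equation}

Write $u=f_{t_{0}}(z_{0})$ with $z_{0}\in K$ and $t_{0}>0$. Since $\tau_{u}$ is a branched covering of the Riemann sphere, there is a continuous path $\zeta(t)$, $0\leq t\leq\infty$, with $\tau_{u}(\zeta(t))=t$ and $\zeta(t_{0})=z_{0}$. Away from $Z\cup\{\infty\}$ it runs in the root trail of $u$, hence in $M$. By Step~1, the set $\{t\in(0,\infty):\zeta(t)\in K\}$ is open. Let $(t_{1},t_{2})$ be its component containing $t_{0}$.

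The points $z_{i}=\zeta(t_{i})$ lie in $\overline{K}$, where $\tau_{u}$ is finite. So $t_{2}<\infty$. Neither point is in $K$: this follows from maximality if $t_{i}>0$, and from $z_{1}=u$ if $t_{1}=0$. Thus $z_{1},z_{2}\in\beta$.

The coordinate $s$ of $\zeta(t)$ is positive on $(t_{1},t_{2})$ and vanishes at $t_{1}$ and $t_{2}$. If $1+t_{i}R'(z_{i})\neq 0$, then \eqref{eq:tau} gives $\zeta'(t_{i})=-R(z_{i})/(1+t_{i}R'(z_{i}))$. So the derivative of this coordinate at $t_{i}$ is $-1/(1+t_{i}R'(z_{i}))$, and \eqref{eq:signs} follows.

\smallskip
\emph{Step 4. The set $A$ is bounded and does not contain $\beta$.}

Since $A\neq\emptyset$, the first inequality in \eqref{eq:signs} shows that $R'$ is negative somewhere on $\beta$. As $\beta$ lies in an elementary arc, $R'<0$ on all of $\beta$. We parametrize $\beta$ as $z(\nu)$, where $\nu=-1/R'(z)$ runs through an interval $[\nu_{-},\nu_{+}]\subset(0,\infty)$. If $z_{i}=z(\nu_{i})$, then \eqref{eq:signs} reads
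\begin{equation}\label{eq:times}
\nu_{-}\leq\nu_{1}\leq t_{1}<t_{2}\leq\nu_{2}\leq\nu_{+}.
\end{equation}
As $u=f_{t_{2}}(z_{2})$, the set $A$ is bounded.

Consider the envelope $c(\nu)=z(\nu)+\nu R(z(\nu))$ of the rays issued from $\beta$. Since $1+\nu R'(z(\nu))=0$, we have $c'(\nu)=R(z(\nu))$. Therefore each $u=f_{t_{1}}(z_{1})\in A$ satisfies
\[
u-z(\nu_{-})=\nu_{-}R(z(\nu_{-}))+\int_{\nu_{-}}^{\nu_{1}}R(z(\nu))\,d\nu+(t_{1}-\nu_{1})R(z_{1}).
\]
All values of $R$ on $\beta$ lie in the same open half-plane bounded by $e^{i\theta}\bR$. By \eqref{eq:times}, so does the right-hand side. Hence $z(\nu_{-})\notin A$.

\smallskip
\emph{Step 5. The set $A$ is closed.}

Let $u_{n}\in A$ tend to $u$. Then $u$ belongs to the closed set $M\setminus K$, and we have to show that its root trail meets $K$. Apply Step~3 to each $u_{n}$, and denote the resulting paths by $\zeta_{n}$. After passing to a subsequence, their initial and final times converge to some $t_{1}\leq t_{2}$ in $[\nu_{-},\nu_{+}]$, and their endpoints converge to some $z_{1},z_{2}\in\beta$. The limits satisfy $f_{t_{i}}(z_{i})=u$ and \eqref{eq:signs}.

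Suppose that $t_{1}<t_{2}$. For each $t\in(t_{1},t_{2})$, the sequence $\zeta_{n}(t)$ has an accumulation point $w_{t}\in K\cup\beta$, and $\tau_{u}(w_{t})=t$. These are infinitely many distinct points of the root trail of $u$. By Lemma~\ref{lem:trail} and compactness, only finitely many of them lie on $\beta$. So one of them lies in $K$.

Suppose that $t_{1}=t_{2}=t$. Then $f_{t}-u$ tends to $0$ uniformly on the images of the $\zeta_{n}$. These images are connected subsets of $\overline{K}$, and $f_{t}^{-1}(u)$ is finite. So their diameters tend to $0$, and $z_{1}=z_{2}$. Now \eqref{eq:signs} gives $1+tR'(z_{1})=0$. Near $z_{1}$, the set $D$ contains at least one of the four sectors of Lemma~\ref{lem:trail}(2), even if $z_{1}$ is an endpoint of $\beta$. Hence the root trail of $u$ meets $M\cap D=K$.

\smallskip
\emph{Conclusion.} The set $A$ is open and closed in $M\setminus K$, and $\beta$ is a connected subset of $M\setminus K$. By Step~4, $A\cap\beta=\emptyset$. So $A$ is disjoint from $\overline{K}$, and is therefore open in $M$. It is also compact, nonempty, and different from $M$. This contradicts Lemma~\ref{lem:clopen}.
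\end{proof}

\subsection{Gates}

\begin{definition}
A \emph{gate} is a connected component of $\beta\cap\Ob$, where $\beta$ is an elementary arc. It is \emph{inner} if $\beta$ contains other gates on both sides of it.
\end{definition}

Distinct gates are disjoint, and a gate may be a single point. By Proposition~\ref{prop:open}, only the endpoints of a gate can lie in $\partial M$. An inner gate is compact, and its endpoints do lie in $\partial M$.

\begin{lemma}\label{lem:depth}
A trajectory meets at most $d+2$ inner gates.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:horn}(3), at most two gates are met at points of $\partial M$. Suppose that the trajectory meets distinct inner gates $I_{1},\dots,I_{k}$ at points $w_{1},\dots,w_{k}\in\Omega$. We show that $k\leq d$.

By Lemma~\ref{lem:H}, there is a compact piece $\alpha\subset\Omega$ of the trajectory with the following properties. It contains $w_{1},\dots,w_{k}$. It starts at a point $x\notin\IR$, slightly before the first of them. It ends at a point $y\in H$ such that $\rho(y)$ exceeds the maximum of $\rho$ on $I_{1}\cup\dots\cup I_{k}$.

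The ray $r(y)$ misses all the $I_{j}$, and so does $f_{t}(\alpha)$ for large $t$. Let $\gamma$ be the closed curve formed by $\alpha$, $[y,f_{t}(y)]$, the reverse of $f_{t}(\alpha)$, and $[f_{t}(x),x]$. It is the boundary of the map $\alpha\times[0,t]\to\Omega$, $(z,t')\mapsto f_{t'}(z)$. So it has winding number zero about every point of $M$, and in particular about both endpoints of $I_{j}$. Thus the algebraic intersection number of $\gamma$ with $I_{j}$ is zero.

On the other hand, $\alpha$ crosses $I_{j}$ at least once, and always in the same direction, because the field is transverse to $I_{j}$. Therefore $[x,f_{t}(x)]$ meets $I_{j}$ for each $j$. The polynomial $F=|P|^{4}\Im R'$ has degree at most $d$ and does not vanish at $x$. So it has at most $d$ zeros on this segment, and $k\leq d$.
\end{proof}

\begin{lemma}\label{lem:nested}
A strip contains at most $d+2$ inner gates.
\end{lemma}

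\begin{proof}
Let $I\subset X_{J}$ be an inner gate of an elementary arc $\beta$, and let $\beta_{I}$ be the component of $\beta\cap X_{J}$ containing $I$. By Proposition~\ref{prop:key}, $\beta_{I}\cap\Ob=I$. Since $I$ is inner, the open arc $\beta_{I}$ has two endpoints in $\beta$, and they are not in $X_{J}$.

By Lemma~\ref{lem:limit}, $h$ and $\pr$ have limits at each end of $\beta_{I}$. The limit of $\pr$ is not in $J$, since otherwise the corresponding endpoint would be in $X_{J}$. As $\pr$ is strictly monotone on $\beta_{I}$, it maps $\beta_{I}$ homeomorphically onto $J$. In other words, in the coordinates $(\pr,h)$ the arc $\beta_{I}$ is the graph of a continuous function $J\to\bR$.

Take finitely many inner gates $I_{1},\dots,I_{k}$ in $X_{J}$. The graphs $\beta_{I_{j}}$ are disjoint, so one of them, say $\beta_{I_{1}}$, lies below all the others. The forward trajectory of a point of $I_{1}$ crosses every $\beta_{I_{j}}$ and stays in $\Ob$. Hence it meets every $I_{j}$, and $k\leq d+2$ by Lemma~\ref{lem:depth}.
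\end{proof}

\begin{corollary}\label{cor:gates}
There are at most $(d+2)(d+5)$ inner gates.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:X}, an inner gate meets an incoming separatrix, or meets the trajectory of a marked point, or is contained in a strip. Each of the at most $2p$ incoming separatrices lies in $M$, so it meets at most two gates by Lemma~\ref{lem:horn}(3). The marked points and the strips number at most $4p+2$ in total. By Lemmas~\ref{lem:depth} and~\ref{lem:nested}, there are at most $4p+(4p+2)(d+2)$ inner gates. Finally, $4p\leq d+2$ by \eqref{eq:degrees}.
\end{proof}

\subsection{Bounding the number of singular points and arcs}\label{sub:bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $R''\equiv 0$, or in the case of Lemma~\ref{lem:center}, the set $\partial M\cap\IRt$ is empty. Otherwise, let $E$ be any finite subset of it. Choose $\theta$ so that $\Im(e^{-i\theta}R)\neq 0$ on $E$. By \eqref{eq:degrees}, at most $d/2$ points of $E$ are zeros of $R'$. All the others lie on gates, and each gate contains at most two of them.

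An elementary arc has at most two gates which are not inner. By Lemma~\ref{lem:elementary} and Corollary~\ref{cor:gates},
\[
|E|\leq\frac d2+2\bigl(5d(d+1)+(d+2)(d+5)\bigr)=12d^{2}+\frac{49}{2}d+20\leq 12(d+2)^{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:arcs}, we have
\begin{gather*}
|\mathcal{E}|\leq|\mathcal{L}|\leq 12(d+2)^{2}+d(2d+1)\leq 14(d+2)^{2},\\
|\mathcal{G}|\leq 24(d+2)^{2}+5d^{2}+12d\leq 29(d+2)^{2}.
\end{gather*}
So the last five types in Theorem~\ref{thm:class} account for at most $26(d+2)^{2}$ points. The exceptional points listed there number at most $p+q+2d+2d^{2}\leq 2(d+2)^{2}$.
\end{proof}

\section{A family of examples}\label{sec:examples}

We construct minimal sets shaped like a thin star with $n$ legs, each leg being crossed $m$ times by the curve of inflections. The degrees grow like $m+n$, while the number of crossings is $mn$.

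\subsection{Recognizing the type of a point}

\begin{lemma}\label{lem:types}
Suppose that $M$ is compact. Let $\beta\subset\IRt$ be a compact arc with endpoints in $\Omega$, on which $R'>0$. If $\beta$ meets $M$, then $M$ has interior points, and $\beta$ contains a point of switch type and a point of $C^{2}$-inflection type.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:open}, $\beta$ is not contained in $\Ob$. So $M$ has interior points. We may assume that $\Im(RR'')>0$ on $\beta$. Orient $\beta$ from right to left, as seen in the direction of the field, and let $x$ and $y$ be its first and last points in $M$. Both lie in $\partial M$. Since $R'>0$, the sets $\Delta^{-}(x)$ and $\Delta^{-}(y)$ are empty.

Normalize at $y$ and suppose that $\Gamma(y)\neq\emptyset$. By Proposition~\ref{prop:known}(2), the graph \eqref{eq:cubic} over a small interval $[-\xi_{0},\xi_{0}]$ lies in $M$. Its height at $\xi_{0}$ is positive. A point $z\in\beta$ just after $y$ lies in $\Omega$ and above this graph. Its associated ray is close to $\bR_{\geq 0}$, so it passes below the graph at $\xi_{0}$. Thus $r(z)$ meets $M$, which is impossible. Hence $\Gamma(y)=\emptyset$. By Proposition~\ref{prop:arcs}(2), $\Delta^{+}(y)=\Delta(y)\neq\emptyset$. So $y$ is of switch type.

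Now normalize at $x$, and let $u>0$ be a point of $r(x)$. We have $\tau_{u}(0)=u$ and $\tau_{u}'(0)=-1-uR'(0)<0$. A point $z\in\beta$ just before $x$ lies in $\Omega$, and $\beta$ crosses the real axis transversally from below. So $\Im\tau_{u}(z)>0$.

For small $s>0$, the point $w=\varphi_{s}(0)$ satisfies $\arg(u-w)<0<\arg R(w)$ by \eqref{eq:cubic}. So $\Im\tau_{u}(w)<0$. Fix such an $s$ and take $z$ close enough to $x$. Along the piece of trajectory from $z$ to $\varphi_{s}(z)$, which lies in $\Omega$, the function $\Im\tau_{u}$ changes sign while $\Re\tau_{u}$ stays positive. Thus the root trail of $u$ meets $\Omega$, and $u\in\Omega$. As $M$ is compact, $\Delta(x)=\emptyset$. So $x$ is of $C^{2}$-inflection type.
\end{proof}

\subsection{Thin stars}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $m,n\geq 1$ with $m+n=p-1$ and $mn=\lfloor(p-1)^{2}/4\rfloor$. Let $g_{0}$ be a polynomial in $1/z$ such that
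\[
g_{0}'(z)=i\,z^{-m-2}\prod_{k=1}^{m}(z-k).
\]
It exists because the right-hand side contains only the powers $z^{-m-2},\dots,z^{-2}$. For distinct small real numbers $\theta_{1},\dots,\theta_{n}$ and a small $\delta>0$, put
\[
a_{j}=(m+1)e^{i\theta_{j}},\qquad g(z)=g_{0}(z)+\delta\sum_{j=1}^{n}\frac{1}{z-a_{j}},\qquad Y=\bigcup_{j=1}^{n}[0,a_{j}].
\]
The restriction of $\Im g_{0}'$ to the positive real axis has simple zeros at $1,\dots,m$. So we can fix $\theta_{j}$ and $\delta$ so small that the restriction of $\Im g'$ to each open segment $(0,a_{j})$ has $m$ simple zeros $w_{j1},\dots,w_{jm}$. Simplicity means that $\Im(zg''(z))\neq 0$ at $z=w_{jk}$. Hence there are disjoint compact arcs $\beta_{jk}\subset\{\Im g'=0\}$ such that:
\begin{itemize}
\item $\beta_{jk}$ meets $Y$ only at its interior point $w_{jk}$, and does so transversally;
\item $\Im(zg''(z))\neq 0$ on $\beta_{jk}$.
\end{itemize}

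Let $S$ be the closed $\eta$-neighborhood of $Y$. We fix $\eta>0$ so small that each $\beta_{jk}$ has its endpoints outside $S$ and cuts across the $j$-th leg of $S$, separating $0$ from $a_{j}$ in $S$. For $\epsilon>0$, define
\[
R(z)=z+\epsilon g(z),\qquad P(z)=z^{m+1}\prod_{j=1}^{n}(z-a_{j}),\qquad Q=PR .
\]
The function $R$ has a pole of order $m+1$ at $0$ and simple poles at the $a_{j}$. So $P$ and $Q$ are coprime polynomials of degrees $p$ and $p+1$.

Since $g$ is bounded outside $S$, we can take $\epsilon$ so small that $|\epsilon g|<\eta$ there. Then $R$ has no zeros outside $S$, so $Z\subset S$. The set $S$ is a union of convex sets containing the disk $\{|w|\leq\eta\}$. So it is star-shaped with respect to every point of this disk. For $z\notin S$ and $t\geq 0$, the point $z$ lies on the segment joining $z-R(z)=-\epsilon g(z)$, which is in the disk, to $f_{t}(z)$. Hence $f_{t}(z)\notin S$. By Theorem~\ref{thm:AR}, $S$ is invariant, and $M\subset S$.

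In particular $M$ is compact, so it is connected by Lemma~\ref{lem:clopen}. As it contains $0$ and all the $a_{j}$, it meets every $\beta_{jk}$. On these arcs $R'=1+\epsilon g'$ is real, and
\[
\Im(RR'')=\epsilon\Im(zg'')+O(\epsilon^{2}).
\]
So for small $\epsilon$, we have $R'>0$ on $\beta_{jk}$ and $\beta_{jk}\subset\IRt$. Lemma~\ref{lem:types} gives $|\mathcal{S}|\geq mn$ and $|\mathcal{I}_{2}|\geq mn$. The bounds for $|\mathcal{L}|$ and $|\mathcal{G}|$ follow from parts (3) and (4) of Proposition~\ref{prop:arcs}.
\end{proof}

\begin{thebibliography}{AHN+26}

\bibitem[ABS]{ABS}
P.~Alexandersson, P.~Br\"and\'en, B.~Shapiro,
\emph{An inverse problem in P\'olya--Schur theory. I. Non-degenerate and degenerate operators},
Rev. Mat. Iberoam. \textbf{41} (2025), no.~5, 1863--1896.

\bibitem[AHN+24]{AHN+24}
P.~Alexandersson, N.~Hemmingsson, D.~Novikov, B.~Shapiro, G.~Tahar,
\emph{Linear first order differential operators and their Hutchinson invariant sets},
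J. Differential Equations \textbf{391} (2024), 265--320.

\bibitem[AHN+26]{AHN+26}
P.~Alexandersson, N.~Hemmingsson, D.~Novikov, B.~Shapiro, G.~Tahar,
\emph{On boundary points of minimal continuously Hutchinson invariant sets},
Arnold Math. J. \textbf{12} (2026), no.~2, doi:10.56994/ARMJ.012.002.001.
Statements and their numbers are quoted from arXiv:2406.10963.

\bibitem[DES]{DES}
A.~Douady, F.~Estrada, P.~Sentenac,
\emph{Champs de vecteurs polynomiaux sur $\mathbb{C}$},
unpublished manuscript, 2005.

\bibitem[KR]{KR}
M.~Klime\v{s}, C.~Rousseau,
\emph{Remarks on rational vector fields on $\mathbb{CP}^{1}$},
arXiv:1909.09439.

\bibitem[ST]{ST}
B.~Shapiro, G.~Tahar,
\emph{Inflection curves of rational vector fields},
arXiv:2605.28266.

\end{thebibliography}

\end{document}
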